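\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfQ}{{\mathbf Q}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\CP}{{\mathbf{CP}}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\sfn}{{\mathsf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Algebraic obstructions to the existence of closed Fedosov star products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
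The trace density of a closed Fedosov star product is shown to be determined by finitely many of its
coefficients. In the presence of a rotation group, the number of coefficients needed stays bounded as the
dimension grows (Theorem \ref{finite}). This yields polynomial relations among characteristic numbers which
obstruct the existence of invariant closed Fedosov star products (Theorem \ref{relation}), and which fail on
general blow-ups (Theorem \ref{blowup}). It follows that the invariants of Futaki and La Fuente-Gravy are not a
complete obstruction. There are projective manifolds with a K\"ahler metric of constant scalar curvature and a
semisimple symmetry group on which no invariant symplectic connection gives a closed Fedosov star product
(Theorem \ref{quadric}).
\end{abstract}

\maketitle

\section{Introduction}

A \emph{star product} \cite{BFFLS} on a connected symplectic manifold $(M,\omega)$ of dimension $2m$ deforms the
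multiplication of functions into an associative product $\ast$ on $C^\infty(M)[[\nu]]$, given by bidifferential
operators, whose commutator begins with $\nu\{f,g\}$. Fedosov \cite{Fed1} associates a star product
$\ast_{\nabla,\Omega}$ to each symplectic connection $\nabla$ and each closed formal $2$-form
$\Omega\in\nu\Omega^2(M)[[\nu]]$. Its normalized trace has the form
$$
\Tr(f)=\frac1{(2\pi\nu)^m}\int_M f\rho\,\frac{\omega^m}{m!},\qquad
\rho=1+\nu\rho_1+\nu^2\rho_2+\cdots,
$$
and we call $\rho$ the \emph{trace density}. The product is \emph{closed} (strongly closed, in the terminology of
\cite{CFS}) when integration is itself a trace, that is, when every $\rho_j$ is constant. We call it
\emph{closed to order $N$} when $\rho_1,\dots,\rho_N$ are constant.

Futaki and La Fuente-Gravy \cite{FL} raised two existence problems, which they studied in the presence of a
compact Lie group $G$ of symmetries.

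\begin{problem}[Symplectic version]\label{prob:sympl}
Let $(M,\omega_0)$ be a compact Hamiltonian $G$-manifold. Is $\ast_{\nabla,0}$ closed for some $G$-invariant
symplectic form $\omega\in[\omega_0]$ and some $G$-invariant symplectic connection $\nabla$ of $\omega$?
\end{problem}

\begin{problem}[K\"ahler version]\label{prob:kahler}
Let $k\in\bfR$. Does a given K\"ahler class on a compact complex manifold contain a K\"ahler form $\omega$, with
Levi-Civita connection $\nabla$, such that $\ast_{\nabla,\nu k\Ric(\omega)}$ is closed?
\end{problem}

\noindent For each problem they found an obstruction, a character of the Lie algebra $\mathfrak g$ obtained by
taking the trace of a quantum moment map. These characters extend the Futaki invariant and the invariant of
\cite{LLF2}. The first condition in Problem \ref{prob:sympl} is the constancy of the Cahen--Gutt moment map
\cite{CG,LLF1}, and the whole trace is a formal moment map \cite{LLF3}. It is therefore natural to ask whether
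the vanishing of the characters, perhaps together with a stability condition like the one for K\"ahler metrics
of constant scalar curvature, is sufficient for existence.

We show that it is not, by finding obstructions of a different kind. A direct approach meets two difficulties.
A symplectic connection has $\binom{2m+2}{3}$ components, so the first few equations form an underdetermined
system. The later equations are not known explicitly. Our argument uses all of them and computes none.

Fix integers $a,b\ge0$, not both zero, and $s\ge1$. Let $SO(n)$ act on $M$, where $n\ge 2b+4$. We say that a
fixed point $p$ has \emph{type $(a,b)$} if
$$
T_pM\cong\bfR^{2a}\oplus(\bfR^n)^{\oplus 2b},
$$
with the trivial action on $\bfR^{2a}$ and the standard action on $\bfR^n$. Thus $m=a+bn$. The case without
symmetry is included as the trivial action, of type $(m,0)$. A triple $(\omega,\nabla,\Omega)$ is called
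\emph{admissible} if it is $SO(n)$-invariant and $\Omega$ is a polynomial in $\nu$ of degree at most $s$. In
both problems above one can take $s=1$.

\begin{theorem}\label{finite}
There is an integer $B=B(a,b,s)$, independent of $n$, with the following property. Let $\rho$ and $\rho'$ be the
trace densities of admissible triples on two $SO(n)$-manifolds with fixed points $p$ and $p'$ of type $(a,b)$.
Suppose that for each $j\le B$ the functions $\rho_j$ near $p$ and $\rho'_j$ near $p'$ equal one and the same
constant. Then this holds for all $j$.

In particular, in each dimension there is an integer $B$ such that every $\ast_{\nabla,0}$ which is closed to
order $B$ is closed.
\end{theorem}

\noindent On a compact manifold the constants are dictated by topology.

\begin{definition}\label{def:c}
For compact $M$, with Chern roots $x_1,\dots,x_m$, define $c_j=c_j([\omega],[\Omega])$ by
$$
\sum_{j\ge0}c_j\nu^j=\Bigl(\int_Me^{[\omega]}\Bigr)^{-1}
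\int_Me^{[\omega]-[\Omega]}\prod_{i=1}^m\frac{\pi\nu x_i}{\sin\pi\nu x_i}.
$$
\end{definition}

The product is a polynomial in the Pontryagin classes. For $\Omega=0$ the odd $c_j$ vanish, and $c_{2l}$ is a
nonzero multiple of the characteristic number $\int_M\hat A_l(M)[\omega]^{m-2l}$. The algebraic index theorem says
that $c_j$ is the mean value of $\rho_j$. We obtain the following obstructions.

\begin{theorem}\label{relation}
For any integers $1\le j_0<\dots<j_B$ there is a nonzero polynomial $\Phi\in\bfZ[\sfn,X_0,\dots,X_B]$, depending
only on $a,b,s$ and these integers, with the following property. If a compact $SO(n)$-manifold with a fixed
point of type $(a,b)$ carries an admissible triple for which $\ast_{\nabla,\Omega}$ is closed to order $j_B$, then
$$
\Phi(n,c_{j_0},\dots,c_{j_B})=0.
$$
\end{theorem}

Theorem \ref{finite} also gives an obstruction in explicit form, by comparison with the flat connection. If such
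a manifold carries an invariant closed $\ast_{\nabla,0}$ and $\int_M\hat A_l(M)[\omega]^{m-2l}=0$ for
$2\le 2l\le B$, then these numbers vanish for all $l\ge1$, however large $m$ is.

The relations of Theorem \ref{relation} fail as soon as one blows up enough points. Let $M$ be the equivariant
blow-up of a compact symplectic $SO(n)$-manifold $(M_0,\omega_0)$ at $L$ fixed points. We write $E_1,\dots,E_L$
for the classes of the exceptional divisors, omit pull-backs from the notation, and put
$$
\omega_\eps=[\omega_0]-\eps_1E_1-\dots-\eps_LE_L\in H^2(M,\bfR).
$$

\begin{theorem}\label{blowup}
Let $a,b,s\ge1$. There is an integer $N=N(a,b,s)$ with the following property. Suppose that $n\ge N$, that
$L\ge N$, and that $M_0$ has a fixed point of type $(a,b)$. Then for each $k\in\bfR$ there is a nonzero polynomial
$\Pi_k\in\bfR[\eps_1,\dots,\eps_L]$ such that, whenever $\Pi_k(\eps)\ne0$, no admissible triple on $M$ with
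$$
[\omega]=\omega_\eps,\qquad[\Omega]=2\pi k\nu\,c_1(TM)
$$
gives a star product which is closed to order $N$.
\end{theorem}

Since $\mathfrak{so}(n)$ is semisimple, the characters of \cite{FL} vanish on all these manifolds. To get K\"ahler
examples, let $M_0\subset\CP^{m+1}$ be the quadric $z_0^2+\dots+z_{m+1}^2=0$, with $[\omega_0]$ the hyperplane
class. Let $G=SO(m-1)$ act on the last $m-1$ coordinates. It fixes pointwise the conic $C$ on which these
coordinates vanish.

\begin{theorem}\label{quadric}
Let $k\in\bfR$, and let $m$ and $L$ be sufficiently large. There are $L$ points of $C$ and a vector
$\eps\in\bfQ^L$ such that the blow-up $M$ of the quadric at these points has the following properties.
\begin{enumerate}
\item The class $\omega_\eps$ contains a K\"ahler metric of constant scalar curvature, $G$ is a maximal compact
subgroup of $\Aut_0(M)$, and the characters of \cite{FL} vanish.
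\item Problem \ref{prob:sympl} has no solution in $\omega_\eps$.
\item Problem \ref{prob:kahler} has no $G$-invariant solution in $\omega_\eps$, and no solution at all if $k\ne0$.
\end{enumerate}
\end{theorem}

To our knowledge, (2) is the first negative answer to Problem \ref{prob:sympl} that does not come from a
character. The K\"ahler version is more rigid, and there a failure at low order was known: Fox \cite{Fox} showed
that the Ricci-flat metric of a K3 surface does not have constant Cahen--Gutt moment map. For the structure of the
automorphism group in the K\"ahler case see \cite{FO}, and for the moment map picture see \cite{DFR}.

Our finiteness argument rests on the basis theorem of Ritt and Raudenbush, used much as Hilbert's basis theorem
is used in Poincar\'e's center problem. Lemma \ref{lem:dep} is a form of the known fact that a finitely generated
differential field has a finitely generated field of constants \cite{Kol}. The main point is to make $n$ one of
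the variables, so that $B$ stays fixed while the number of independent characteristic numbers grows.

The method has two limits. It gives no value for $B$. It also leaves Problem \ref{prob:sympl} open for the trivial
group, where relations as in Theorem \ref{relation} cannot exist (Remark \ref{rem:nosym}).

Section 2 collects the results that we quote. In section 3 we express the trace density by differential
polynomials which are the same in all dimensions. Theorems \ref{finite} and \ref{relation} are proved in section 4,
and Theorem \ref{blowup} in section 5. Section 6 contains the proof of Theorem \ref{quadric} and an explicit list
of examples.

\section{Preliminaries}

We need Fedosov's construction \cite{Fed1,Fed2} only in a Darboux chart, and we use the conventions of \cite{FL}.
The matrix $(\Lambda^{ij})$ inverse to $(\omega_{ij})$ is then constant, and a symplectic connection is given by a
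symmetric tensor $\Gamma_{ijk}$. Consider formal series in $\nu$ and $y^1,\dots,y^{2m}$ whose coefficients are
differential forms, with the Weyl product
$$
u\circ v=\exp\Bigl(\frac\nu2\Lambda^{ij}\frac{\partial}{\partial y^i}\frac{\partial}{\partial y'^j}\Bigr)
u(y)\wedge v(y')\Big|_{y'=y}
$$
and its graded commutator. The Weyl degree counts $1$ for each $y^i$ and $2$ for $\nu$. On $q$-forms of degree $p$
in $y$, let $\delta^{-1}$ be the operator $\frac1{p+q}\,y^i\,i(\partial/\partial x^i)$, and let it be zero if
$p=q=0$. Put
$$
\overline\Gamma=\frac12\Gamma_{ijk}y^iy^jdx^k,\qquad
\partial=d+\frac1\nu[\overline\Gamma,\cdot\,],\qquad
\overline R=d\overline\Gamma+\frac1\nu\overline\Gamma\circ\overline\Gamma.
$$
The formulas
\begin{equation}\label{fedosov}
r=\delta^{-1}\Bigl(\overline R-\Omega+\partial r+\frac1\nu r\circ r\Bigr),\qquad
Q=\sum_{l\ge0}\Bigl(\delta^{-1}\bigl(\partial+\tfrac1\nu[r,\cdot\,]\bigr)\Bigr)^l
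\end{equation}
determine $r$, of Weyl degree at least $3$, and the operator $Q$. Only finitely many steps are needed in each Weyl
degree. The star product is $f\ast_{\nabla,\Omega}g=(Qf\circ Qg)|_{y=0}$.

The trace is normalized by local equivalences with the Moyal product. Hence the restriction of $\rho$ to an open
set depends only on the restrictions of $\omega$, $\nabla$ and $\Omega$, and $\rho=1$ where $\Gamma=0$ and $\Omega=0$.

\begin{theorem}[{\cite[Theorem 3.1]{FL}, extending \cite{Fed3}}]\label{thm:var}
Let $\nabla^\tau$ and $\Omega_\tau=\Omega_0+d\beta_\tau$ be smooth families on a compact symplectic manifold, with
trace densities $\rho^\tau$. Then for every function $F$
$$
\frac{d}{d\tau}\int_MF\rho^\tau\,\omega^m=\int_M(\calL_\tau F)\,\rho^\tau\,\omega^m,\qquad
\calL_\tau F=-\frac1\nu\bigl[Q_\tau\delta^{-1}(\dot{\overline\Gamma}-\dot\beta),\,Q_\tau F\bigr]\Big|_{y=0}.
$$
\end{theorem}

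The index theorem is usually written in terms of $\hbar$, where $\hbar^2=-\nu^2$. This accounts for the sine in
Definition \ref{def:c}.

\begin{theorem}[Fedosov \cite{Fed2}, Nest--Tsygan \cite{NT}]\label{thm:index}
If $M$ is compact, then $\int_M\rho_j\,\omega^m=c_j\int_M\omega^m$ for all $j$.
\end{theorem}

By a \emph{differential algebra} we mean a commutative $\bfQ$-algebra with a finite set of commuting derivations.
Homomorphisms commute with the derivations, and a \emph{constant} is an element killed by all of them. A
differential algebra is \emph{finitely generated} if it is generated by finitely many elements and their
derivatives of all orders.

\begin{theorem}[Ritt--Raudenbush, see {\cite{Ritt}, \cite[Chapter III]{Kol}}]\label{thm:RR}
Let $S$ be a subset of a finitely generated differential algebra.
\begin{enumerate}
\item There is a finite subset $S_0\subset S$ such that every element of $S$ has a power in the differential
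ideal generated by $S_0$.
\item The radical of the differential ideal generated by $S$ is the intersection of finitely many prime
differential ideals.
\end{enumerate}
\end{theorem}

\section{Universal formula}

That the $\rho_j$ are local polynomial expressions is due to Fedosov \cite{Fed2,Fed3}. We give a proof because we
need the expressions to be independent of the dimension.

\begin{proposition}\label{prop:universal}
In a Darboux chart let $\Omega=d\beta$, where $\beta=\nu\beta_1+\dots+\nu^s\beta_s$. Then $\rho_j$ is a finite linear
combination of complete contractions, by $\Lambda$, of tensor products of partial derivatives of
$\Gamma,\beta_1,\dots,\beta_s$. The contractions and their coefficients, which are rational, can be chosen
independently of $m$.
\end{proposition}

\begin{proof}
Since $\rho$ is local, we may cut off $\Gamma$ and $\beta$ outside a small ball and regard them as tensors on a flat
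torus. Apply Theorem \ref{thm:var} to the family $(\tau\Gamma,\tau\beta)$, $0\le\tau\le1$. It gives
\begin{equation}\label{volterra}
\rho^\tau=1+\int_0^\tau\calL_\sigma^*\,\rho^\sigma\,d\sigma,
\end{equation}
where $\calL_\sigma^*$ is the formal adjoint of $\calL_\sigma$.

Call a series \emph{universal} if its part of each Weyl degree is a finite sum of terms of the following form,
the sum being the same for all $m$. A term is a rational multiple of a monomial in $\nu$ and $\tau$, times a tensor
product of partial derivatives of $\Gamma$, the $\beta_i$ and $F$, in which each index is paired with a $y$, paired
with a $dx$, or contracted by $\Lambda$ with another index. The operations $\circ$, $\frac1\nu[\cdot,\cdot]$, $d$,
$\delta^{-1}$ and restriction to $y=0$ preserve universality. By \eqref{fedosov}, so does $Q_\tau$, and
$\calL_\tau F$ is universal. Integration by parts shows that $\calL^*_\tau F$ is universal as well.

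The series $Q_\tau\delta^{-1}(\overline\Gamma-\beta)$ has Weyl degree at least $3$, and $Q_\tau F-F$ has Weyl degree
at least $1$. Since $F$ is central, $\calL_\tau F$ has Weyl degree at least $2$, so it is divisible by $\nu$.
Therefore \eqref{volterra} determines each coefficient of $\rho^\tau$ from the preceding ones, and by induction all
of them are universal. Now set $\tau=1$.
\end{proof}

We specialize this formula to a neighborhood of a fixed point $p$ of type $(a,b)$. Let
$V=\bfR^{2a}\oplus(\bfR^n)^{\oplus2b}$, with coordinates $w^A\in\bfR$ and $z^\alpha=(z^{\alpha,1},\dots,z^{\alpha,n})\in\bfR^n$,
where $1\le A\le2a$ and $1\le\alpha\le2b$. By Schur's lemma, any invariant symplectic form on the vector space $V$
can be brought by an equivariant linear map to the form for which
\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda(dw^A,dw^{A'})=\Lambda^{AA'},\qquad\Lambda(dw^A,dz^{\alpha,i})=0,\\
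\Lambda(dz^{\alpha,i},dz^{\gamma,i'})=\Lambda^{\alpha\gamma}\delta^{ii'}.
\end{gathered}
\end{equation}
Here $(\Lambda^{AA'})$ and $(\Lambda^{\alpha\gamma})$ are the standard symplectic matrices. The equivariant Darboux
theorem identifies a neighborhood of $p$ with a ball $U\subset V$. For an admissible triple, $\Gamma$ is an invariant
tensor on $U$. After averaging, we may also take $\beta_1,\dots,\beta_s$ to be invariant.

Introduce the invariant functions and tensor fields
$$
t^{\alpha\gamma}=\sum_iz^{\alpha,i}z^{\gamma,i},\qquad
\xi^{\alpha\gamma}=\sum_iz^{\alpha,i}dz^{\gamma,i},\qquad
\eta^{\alpha\gamma}=\sum_idz^{\alpha,i}\otimes dz^{\gamma,i}.
$$
A covariant tensor field is called \emph{elementary} if it is obtained from a tensor product of fields $dw^A$,
$\xi^{\alpha\gamma}$ and $\eta^{\alpha\gamma}$ by permuting the slots. The list of elementary fields of a given degree
does not depend on $n$.

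Let $U^0\subset U$ be the dense open set where $z^1,\dots,z^{2b}$ are linearly independent. The functions $w^A$ and
$t^{\alpha\gamma}$, $\alpha\le\gamma$, define a submersion $(w,t)$ of $U^0$ onto an open set $O$ of a Euclidean space.
Its fibers are the orbits, because $n>2b$.

\begin{lemma}\label{lem:inv}
Every invariant covariant tensor field of degree at most $3$ on $U^0$ is a linear combination of elementary fields
whose coefficients are smooth functions of $(w,t)\in O$.
\end{lemma}

\begin{proof}
At a point of $U^0$, let $E\subset\bfR^n$ be the orthogonal complement of $z^1,\dots,z^{2b}$. The stabilizer of the
point is $SO(E)$, and the cotangent space is $W\oplus E^{\oplus2b}$, where the trivial summand $W$ has the basis
$dw^A,\xi^{\alpha\gamma}$. Since $\dim E\ge4$, the only $SO(E)$-invariant tensors on $E$ of degree $1$, $2$ or $3$ are
the multiples of the inner product. Moreover $\eta^{\alpha\gamma}$ is, modulo $W\otimes W$, the inner product between
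the copies of $E$ numbered $\alpha$ and $\gamma$. Hence, in each degree at most $3$, the elementary fields form a basis
of the tensors fixed by the stabilizer. The coefficients of an invariant field in this basis are smooth invariant
functions, and so they descend to $O$.
\end{proof}

Thus $\Gamma,\beta_1,\dots,\beta_s$ are described by functions $u_1,\dots,u_q$ on $O$, where $q$ depends only on $a$, $b$
and $s$. Let
$$
\calR=\bfQ[\sfn,t^{\alpha\gamma}]\{u_1,\dots,u_q\}
$$
be the polynomial ring in a variable $\sfn$, the $t^{\alpha\gamma}$, and symbols for the $u_i$ and all their partial
derivatives. We give it the derivations $\partial/\partial w^A$ and $\partial/\partial t^{\alpha\gamma}$, with $\sfn$ a
constant. It is a finitely generated differential algebra which does not depend on $n$. An admissible triple, with
the choices above, defines a homomorphism
$$
\varphi:\calR\longrightarrow C^\infty(O),\qquad\varphi(\sfn)=n.
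$$

\begin{proposition}\label{prop:Pj}
There are elements $P_1,P_2,\dots$ of $\calR$, depending only on $a$, $b$ and $s$, such that
$\rho_j=\varphi(P_j)\circ(w,t)$ on $U^0$ for every $n$ and every admissible triple.
\end{proposition}

\begin{proof}
Consider combinations of elementary fields with coefficients in $\calR$. They are closed under tensor products. They
are closed under the flat covariant derivative, since
$dt^{\alpha\gamma}=\xi^{\alpha\gamma}+\xi^{\gamma\alpha}$, the derivative of $\xi^{\alpha\gamma}$ is
$\eta^{\alpha\gamma}$, and $dw^A$ and $\eta^{\alpha\gamma}$ are parallel.

They are also closed under contraction. By \eqref{Lambda}, contracting $dw^A$ with anything gives an integer or zero.
Up to a factor $\Lambda^{\alpha\gamma}$, the remaining contractions are as follows:
\begin{itemize}
\item two factors $\xi$ give a function $t$;
\item a factor $\xi$ and a factor $\eta$ give a $\xi$;
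\item two different factors $\eta$ give an $\eta$;
\item the two slots of a single factor $\eta$ give the number $n$.
\end{itemize}
Only the last rule involves $n$, and there we write $\sfn$. By Lemma \ref{lem:inv} we may apply these rules to the
formula of Proposition \ref{prop:universal}. The result is $P_j$.
\end{proof}

\section{Differential ideals}

In this section $D$ stands for any one of the derivations of $\calR$.

\begin{lemma}\label{lem:two}
There is an integer $B$ with the following property. Let $\varphi,\varphi':\calR\to\mathcal A$ be homomorphisms to a
differential algebra without nonzero nilpotent elements, with $\varphi(\sfn)=\varphi'(\sfn)$. If
$\varphi(P_j)=\varphi'(P_j)$ and this element is a constant for all $j\le B$, then the same is true for all $j$.
\end{lemma}

\begin{proof}
Give $\calR\otimes_{\bfQ[\sfn]}\calR$ the derivations $D\otimes1+1\otimes D$. It is a finitely generated differential
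algebra. Let $S$ consist of the elements
$$
DP_j\otimes1,\qquad P_j\otimes1-1\otimes P_j,
$$
for all $D$ and all $j\ge1$. Take $S_0$ as in Theorem \ref{thm:RR}(1), and let $B$ be the largest index $j$ occurring
in $S_0$. The homomorphism $f\otimes g\mapsto\varphi(f)\varphi'(g)$ kills $S_0$ by hypothesis. Hence it sends every
element of $S$ to a nilpotent element of $\mathcal A$, that is, to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Choose Darboux charts at $p$ and $p'$ defined on the same ball $U$, small enough that the hypothesis holds on $U$.
Apply Lemma \ref{lem:two} to the two homomorphisms $\calR\to C^\infty(O)$. By Proposition \ref{prop:Pj}, for every $j$
we get $\rho_j=\rho'_j$ and $d\rho_j=0$ on $U^0$. By continuity this holds on $U$.

For the last statement, take the trivial action and $\rho'=\rho$, and let $p=p'$ run over the manifold.
\end{proof}

Let $\mathcal I\subset\calR$ be the radical of the differential ideal generated by all the $DP_j$.

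\begin{lemma}\label{lem:dep}
For any $j_0<\dots<j_B$ there is a nonzero polynomial $\Phi\in\bfZ[\sfn,X_0,\dots,X_B]$ such that
$\Phi(\sfn,P_{j_0},\dots,P_{j_B})\in\mathcal I$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:RR}(2), $\mathcal I$ is the intersection of finitely many prime differential ideals. It suffices
to find a polynomial for each of them, since we can then take the product.

Let $\mathfrak p$ be one of these ideals and let $K$ be the field of fractions of $\calR/\mathfrak p$. Denote by
$\bar\sfn$ and $\bar P_j$ the images of $\sfn$ and $P_j$ in $K$. They are constants. Put
$$
K_0=\bfQ(\bar\sfn,\bar P_1,\dots,\bar P_B),\qquad\mathcal A=K\otimes_{K_0}K.
$$
Since $K_0$ consists of constants, the derivations $D\otimes1+1\otimes D$ are well defined on $\mathcal A$. Since the
characteristic is zero, $\mathcal A$ has no nonzero nilpotent elements.

The two homomorphisms $\calR\to K\to\mathcal A$ given by the two factors satisfy the hypothesis of Lemma
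\ref{lem:two}. Hence $\bar P_j\otimes1=1\otimes\bar P_j$ for all $j$, which means that $\bar P_j\in K_0$. The field $K_0$
has transcendence degree at most $B+1$ over $\bfQ$. So its $B+2$ elements
$\bar\sfn,\bar P_{j_0},\dots,\bar P_{j_B}$ are algebraically dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relation}]
Take $\Phi$ from Lemma \ref{lem:dep}. Suppose that the product is closed to order $j_B$. By Theorem \ref{thm:index},
$\varphi(P_j)=c_j$ for $j\le j_B$. Since $j_B>B$, Lemma \ref{lem:two} with $\varphi'=\varphi$ shows that
$\varphi(DP_j)=0$ for all $j$. As $C^\infty(O)$ has no nonzero nilpotent elements, $\varphi$ kills $\mathcal I$. Therefore
$$
\Phi(n,c_{j_0},\dots,c_{j_B})=\varphi\bigl(\Phi(\sfn,P_{j_0},\dots,P_{j_B})\bigr)=0.\qedhere
$$
\end{proof}

\begin{remark}\label{rem:nosym}
Without symmetry $B$ must grow with the dimension. Let $M$ be a product of $m/2$ projective planes, in which lines have
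areas $\lambda_1,\dots,\lambda_{m/2}$. The Levi-Civita connection is homogeneous, so $\ast_{\nabla,0}$ is closed. By
Theorem \ref{thm:index}, $\rho=\prod_i(1+\pi^2\nu^2/\lambda_i^2)$. The vectors $(c_2,c_4,\dots,c_m)$ obtained in this way
fill an open set, so they satisfy no polynomial relation.
\end{remark}

\begin{remark}
The bound on the degree of $\Omega$ cannot be dropped either. By Theorem \ref{thm:var}, adding $\nu^jd\beta$ to $\Omega$
leaves $\rho_1,\dots,\rho_{j-1}$ unchanged and changes $\rho_j$ by a fixed nonzero multiple of
$d\beta\wedge\omega^{m-1}/\omega^m$. On a compact manifold every invariant function of mean zero is of this form, with
$\beta$ invariant. So any invariant $\nabla$ gives a closed product for a suitable invariant series $\Omega$ in any
prescribed class. Theorem \ref{blowup} shows that there is no uniform bound on the number of terms which this series
needs.
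\end{remark}

\section{Blow-ups}

Let $M$ be the blow-up of $M_0$ at $L$ points, and take $[\omega]=\omega_\eps$ and $[\Omega]=2\pi k\nu\,c_1(TM)$. Put
$$
\theta(z)=e^{-2\pi kz}\frac{\pi z}{\sin\pi z},\qquad
\sum_jI_j(\eps)\,\nu^j=\int_Me^{\omega_\eps}\prod_{i=1}^m\theta(\nu x_i),
$$
so that $c_j=I_j(\eps)/I_0(\eps)$. Let $I_j^0$ be the corresponding numbers for $(M_0,\omega_0)$, and let $\kappa_j(m)$ be
the coefficient of $z^j$ in $\theta(-z)\theta(z)^m$.

\begin{lemma}\label{lem:blow}
For $0\le j\le m$ we have
$$
I_j(\eps)=I_j^0-\frac{\kappa_j(m)}{(m-j)!}\sum_{i=1}^L\eps_i^{m-j}.
$$
Moreover $\kappa_j(m)$ is a polynomial in $m$, and it is positive when $j$ is even.
\end{lemma}

\begin{proof}
The total Chern class of the blow-up is
$$
c(TM)=c(TM_0)\prod_{i=1}^L(1+E_i)(1-E_i)^m,
$$
see \cite[Section 15.4]{Ful}. The change is local, so the formula holds equally for complex and symplectic blow-ups.
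The product of $E_i$ with any other $E_{i'}$, or with a class of positive degree from $M_0$, is zero. Hence
$$
\sum_j\bigl(I_j(\eps)-I_j^0\bigr)\nu^j=\sum_{i=1}^L\int_Me^{-\eps_iE_i}\,\theta(\nu E_i)\,\theta(-\nu E_i)^m.
$$
Since $\int_M(-E_i)^m=-1$, this gives the formula for $I_j(\eps)$. For the last statement write
$$
\theta(-z)\theta(z)^m=e^{-2\pi k(m-1)z}\Bigl(\frac{\pi z}{\sin\pi z}\Bigr)^{m+1}.
$$
The second factor is a series in $z^2$ with positive coefficients, and the even coefficients of the first factor are
nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Let $\Phi$ be the polynomial of Theorem \ref{relation} for the indices $2,4,\dots,2B+2$. There are only finitely many
$n$ for which $\Phi(n,\cdot)$ is the zero polynomial. Choose $N\ge\max(2B+3,2b+4)$ larger than all of them. For
$n\ge N$ we have $m=a+bn>2B+2$.

By Lemma \ref{lem:blow},
$$
\frac{\partial I_{2l}}{\partial\eps_i}=-\frac{\kappa_{2l}(m)}{(m-2l-1)!}\,\eps_i^{m-2l-1},\qquad 0\le l\le B+1.
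$$
Up to nonzero factors in its rows and columns, this is a Vandermonde matrix in the $\eps_i^{-2}$. As $L\ge B+2$, it has
rank $B+2$ wherever the $\eps_i$ are positive and distinct. So the values of $(I_0,I_2,\dots,I_{2B+2})$ fill an open set,
and so do the values of $(I_2/I_0,\dots,I_{2B+2}/I_0)$. If $e$ is the degree of $\Phi$, it follows that
$$
\Pi_k(\eps)=I_0^{\,e}\,\Phi\Bigl(n,\frac{I_2}{I_0},\frac{I_4}{I_0},\dots,\frac{I_{2B+2}}{I_0}\Bigr)
$$
is a nonzero polynomial in $\eps$.

Since $a\ge1$, the fixed points of type $(a,b)$ in $M_0$ form a manifold of positive dimension. One of them is not a
center of the blow-up, so $M$ also has a fixed point of type $(a,b)$. If an admissible triple in the given classes is
closed to order $N$, Theorem \ref{relation} gives $\Pi_k(\eps)=0$.
\end{proof}

\begin{remark}
The classes which survive form a set of bounded dimension, however many points are blown up. Fix $L$ and let $n$ be large.
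For a closed product, Theorem \ref{relation} gives a nontrivial relation among any $B+1$ of the numbers
$c_2,c_4,\dots,c_{2L-2}$. So these numbers lie in a real algebraic set of dimension at most $B$. By the Vandermonde
argument, $\eps\mapsto(I_0,c_2,\dots,c_{2L-2})$ is a local diffeomorphism where $I_0\ne0$ and the $\eps_i$ are positive and
distinct. Hence the $\eps$ in this region which carry an admissible closed product lie in a semialgebraic set of dimension
at most $B+1$.
\end{remark}

\section{Computations on the quadric}

Let $M_0$ be the quadric, with hyperplane class $H$, and let $G=SO(m-1)$ and $C$ be as in the introduction. A point of $C$
is a null line $p\subset\bfC^3\subset\bfC^3\oplus\bfC^{m-1}$, on which $G$ acts trivially. As a representation of $G$,
$$
T_pM_0=\operatorname{Hom}(p,p^\perp/p)\cong\bfC\oplus\bfC^{m-1}.
$$
So $p$ has type $(1,1)$, with $n=m-1$. From now on $a=b=s=1$.

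We use two existence results for extremal K\"ahler metrics. The first is a special case of a theorem of Arezzo, Pacard and
Singer \cite{APS}. Let a compact connected semisimple group act by holomorphic isometries on a compact K\"ahler manifold of
constant scalar curvature, fixing the points $p_1,\dots,p_L$. Let $\mathfrak h$ be the Lie algebra of invariant Hamiltonian
Killing fields, and let $\mu$ be its moment map of mean zero. Suppose that the $\mu(p_i)$ span $\mathfrak h^*$, that they
satisfy a linear relation with positive coefficients, and that no nonzero element of $\mathfrak h$ vanishes at all the
$p_i$. Then the blow-up at these points has an extremal metric in some class $\omega_\eps$. The second result, due to LeBrun
and Simanca \cite{LS}, is that the K\"ahler classes containing an extremal metric form an open set.

\begin{proof}[Proof of Theorem \ref{quadric}]
Take $m-1$ and $L$ to be at least $N(1,1,1)$. Give $M_0$ its symmetric metric. Then $\mathfrak h$ is the centralizer
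$\mathfrak{so}(3)$ of $\mathfrak{so}(m-1)$ in $\mathfrak{so}(m+2)$, and $\mu$ identifies $C$ with a round sphere centered at
the origin of $\mathfrak h^*$. Choose distinct points $p_1,\dots,p_L$ on this sphere whose convex hull contains the origin in
its interior. A nonzero element of $\mathfrak{so}(3)$ has only two zeros on $C$. So all the hypotheses above hold, and
$\omega_\eps$ contains an extremal metric for all $\eps$ in a nonempty open set. In this set choose a rational $\eps$ with
$\Pi_0(\eps)\,\Pi_k(\eps)\ne0$.

The group $\Aut_0(M)$ is the identity component of the subgroup of $\Aut_0(M_0)$ fixing all the $p_i$. Three points of a
conic span its plane. So this subgroup preserves $\bfC^3$ and its orthogonal complement $\bfC^{m-1}$. It fixes three points of
$C$, and therefore acts trivially on $C$. Thus $\Aut_0(M)=SO(m-1,\bfC)$, with maximal compact subgroup $G$. Its Lie algebra is
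semisimple and has no nonzero character. Hence the characters of \cite{FL} vanish. So does the Futaki invariant, and the
extremal metric has constant scalar curvature. This proves (1).

Statement (2) is Theorem \ref{blowup} with $\Omega=0$. For a $G$-invariant K\"ahler form $\omega$, the triple
$(\omega,\nabla,\nu k\Ric(\omega))$ is admissible and $[\Ric(\omega)]=2\pi c_1(TM)$. So Theorem \ref{blowup} also gives the
first half of (3).

Finally, let $k\ne0$ and let $\omega$ be any solution of Problem \ref{prob:kahler}. By \cite[Remark 5.2]{FL}, $\rho_1$ is
$-k/2$ times the scalar curvature, which is therefore constant. By Calabi's theorem \cite{Cal}, the identity component of the
isometry group of $\omega$ is a maximal compact subgroup of $\Aut_0(M)$. It is thus conjugate to $G$. Pulling $\omega$ back
by an element of $\Aut_0(M)$ gives a $G$-invariant solution in the same class, which we have excluded.
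\end{proof}

The polynomials $\Pi_k$ are not known. One can nevertheless name classes to which the obstruction applies. Let $M$ be the
blow-up of the quadric at any $L$ distinct points of $C$. The classes $H$ and $H-E_i$ are nef, and $\omega_\eps$ is K\"ahler
for small positive $\eps_i$. Hence $\omega_\eps$ is K\"ahler whenever the $\eps_i$ are positive and $\sum\eps_i<1$.

\begin{proposition}
Let $k\in\bfR$ and $L\ge B(1,1,1)+2$, and let $\eps_i=q_i^{-2}$, where $q_i$ is the $i$-th prime. For all sufficiently
large $m$, no admissible triple on $M$ with $[\omega]=\omega_\eps$ and $[\Omega]=2\pi k\nu\,c_1(TM)$ gives a closed star
product. In particular, Problem \ref{prob:sympl} has no solution in the K\"ahler class
$$
H-\tfrac14E_1-\tfrac19E_2-\dots-q_L^{-2}E_L
$$
for all sufficiently large $m$.
\end{proposition}

\begin{proof}
The quadric has degree $2$ and total Chern class $(1+H)^{m+2}/(1+2H)$. So $I_j^0=2\lambda_j(m)/(m-j)!$, where
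$\lambda_j(m)$ is the coefficient of $z^j$ in $\theta(z)^{m+2}/\theta(2z)$. This is a polynomial in $m$. By Lemma
\ref{lem:blow},
\begin{equation}\label{cj}
c_j=m(m-1)\cdots(m-j+1)\,\frac{2\lambda_j(m)-\kappa_j(m)\sum_i\eps_i^{-j}Y_i}{2-\sum_iY_i},
\end{equation}
where $Y_i=\eps_i^m$.

For the moment regard $m$ and the $Y_i$ in \eqref{cj} as independent variables, and let $\Phi$ and $e$ be as in the proof of
Theorem \ref{blowup}. Then
$$
\Psi(m,Y)=\Bigl(2-\sum_iY_i\Bigr)^e\,\Phi(m-1,c_2,c_4,\dots,c_{2B+2})
$$
is a polynomial. The linear forms $\sum_i\eps_i^{-2l}Y_i$, $0\le l\le B+1$, are linearly independent. So for a fixed large
integer $m$, the vector $(c_2,\dots,c_{2B+2})$ fills an open set as $Y$ varies. Hence $\Psi\ne0$.

Write $\Psi=\sum_\sigma\Psi_\sigma(m)Y^\sigma$, the sum being over multi-indices $\sigma$. By unique factorization the positive
numbers $\eps^\sigma$ are pairwise distinct. In
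$$
\Psi(m,\eps_1^m,\dots,\eps_L^m)=\sum_\sigma\Psi_\sigma(m)\,(\eps^\sigma)^m,
$$
the nonzero term with the largest $\eps^\sigma$ therefore dominates as $m\to\infty$. Thus the relation of Theorem
\ref{relation} fails for all large $m$.
\end{proof}

\end{document}
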